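\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Isom}{Isom}

\title[Finite mapping class group orbits in rank one]{Surface group representations in rank one\\ with finite mapping class group orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a representation of a closed surface group of genus at least three in the isometry group of a rank one symmetric space is elementary if its conjugacy class has a finite orbit under the mapping class group. The bound on the genus is optimal, and does not depend on the dimension of the space. It follows that in these genera every non-elementary representation in a rank one lattice sends some simple closed curve to a loxodromic element. This answers a question of Andr\'e and Le Fils.
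\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The mapping class group $\Mod(S)$ of an oriented surface $S$ acts on the conjugacy classes of representations of $\pi_1(S)$ in any given group. Finite orbits of this action are rare, and tend to have a geometric meaning. For the four-holed sphere and the group $\mathrm{SL}_2(\C)$ they correspond to the algebraic solutions of the sixth Painlev\'e equation, and were classified by Lisovyy and Tykhyy~\cite{LT}. Biswas, Gupta, Mj and Whang~\cite{BGMW} dealt with the same group in positive genus.

For larger targets, the known restrictions apply when the genus $g$ is large compared with the target. Landesman and Litt~\cite{LL} showed that a representation in $\mathrm{GL}_r(\C)$ with finite orbit has finite image if $r<\sqrt{g+1}$. Andr\'e and Le Fils~\cite{AL} reached the same conclusion for a hyperbolic group $G$, once $g$ exceeds a constant depending on $G$. In the linear case some dependence on the target is unavoidable, because of the examples of Koberda and Santharoubane~\cite{KS}.

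In this paper we consider real, complex, quaternionic and octonionic hyperbolic spaces, and obtain a result that is uniform in the dimension. We use the following terminology, the last two notions being taken from~\cite{AL}.

\begin{defn}
Let $X$ be a rank one symmetric space of non-compact type. A representation $\rho\colon\pi_1(S)\longrightarrow\Isom(X)$ is \emph{elementary} if its image fixes a point of $X\cup\partial X$ or preserves a geodesic. It is \emph{Mod-finite} if its conjugacy class has a finite $\Mod(S)$-orbit, and \emph{totally elliptic} if it sends every simple closed curve to an element of finite order.
\end{defn}

In genus two there is a non-elementary representation in a cocompact lattice of $\mathrm{PU}(1,4)$ that is both Mod-finite and totally elliptic~\cite[Theorem~1.13]{AL}. Andr\'e and Le Fils ask whether, for $g\geq3$, there is a totally elliptic or Mod-finite representation in the isometry group of a real or complex hyperbolic space whose image lies in a lattice and contains a non-Abelian free group~\cite[Section~1.3, Question~2]{AL}. They also raise the question without the lattice assumption~\cite[Remark~1.16]{AL}. Our main result is the following:

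\begin{thm}\label{t:main}
Let $S$ be a closed oriented surface of genus $g\geq3$, and $X$ a rank one symmetric space of non-compact type. Every Mod-finite representation $\pi_1(S)\longrightarrow\Isom(X)$ is elementary.
\end{thm}

In Section~\ref{s:lattices} we deduce that the answer to the question about lattices is negative.

\begin{cor}\label{c:lattice}
Let $S$ and $X$ be as above, and let $\rho$ be a representation of $\pi_1(S)$ in a lattice of $\Isom(X)$, cocompact or not.
\begin{enumerate}
\item If $\rho$ is non-elementary, then it sends some simple closed curve to a loxodromic element.
\item If $\rho$ is totally elliptic or Mod-finite, then its image is virtually nilpotent, and so contains no non-Abelian free group.
\end{enumerate}
\end{cor}

The proof uses equivariant harmonic maps for all complex structures on $S$ at once. This point of view is familiar from the work of Deroin and Tholozan~\cite{DT}, and, in the language of Hodge theory, from~\cite{LL}. What is special to rank one is that a non-elementary group has compact centraliser. Because of this, the harmonic map on a non-elementary component of a nodal curve does not change when the other components are deformed. If the component is a pair of pants attached to a curve $C$, we can therefore move the point of attachment around $C$, and the first order smoothing of the node then produces a holomorphic affine connection on $C$. No such connection exists if $C$ has genus at least two. This obstruction is adapted from Keel's proof that the relative dualising sheaf of the universal stable curve is not semi-ample in characteristic zero~\cite[Section~3]{Keel}.

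Sections~\ref{s:map} and~\ref{s:area} construct the harmonic map and distribute its area over the pieces of a pants decomposition. Section~\ref{s:connection} contains the argument just described, which proves Theorem~\ref{t:main} for $g\geq4$. Genus three requires an additional count of areas and of orders of vanishing, carried out in Section~\ref{s:three}. In Section~\ref{s:outlook} we comment on the hypotheses.

\section{The harmonic map on the universal curve}\label{s:map}

From here until the end of Section~\ref{s:three} we assume, for a contradiction, that $g\geq3$ and that $\rho$ is Mod-finite and non-elementary. We scale $X$ so that its sectional curvature is at most $-1$.

\subsection*{Preliminaries}

Fix a point $*\in S$ and put $\pi=\pi_1(S,*)$. The group $\Mod(S,*)$ acts on $\pi$, and contains it as the subgroup of point-pushing maps, which act by inner automorphisms.

Replace $X$ by the smallest complete totally geodesic submanifold whose boundary contains the limit set of $\rho(\pi)$. This is again a rank one symmetric space, and $\rho$ remains Mod-finite. The centraliser of $\rho(\pi)$ is now trivial: a centralising isometry fixes the limit set pointwise, so it is elliptic and its fixed set is all of $X$.

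Choose a torsion-free normal subgroup $\Gamma_0\subset\Mod(S)$ of finite index that fixes the conjugacy class of $\rho$, and let $\Gamma\subset\Mod(S,*)$ be its preimage. For $\varphi\in\Gamma$ there is a unique isometry $\Phi(\varphi)$ conjugating $\rho$ to $\rho\circ\varphi$. This defines a homomorphism $\Phi\colon\Gamma\longrightarrow\Isom(X)$ extending $\rho$.

In genus at least three, a linear representation of a finite index subgroup of the mapping class group sends powers of Dehn twists to quasi-unipotent matrices; see Aramayona--Souto~\cite{AS}, and compare Bridson~\cite{Bridson}. There are finitely many $\Gamma$-orbits of curves. Hence we can fix $n\geq1$ such that $T_\gamma^n\in\Gamma$ and $\Phi(T_\gamma^n)$ is unipotent, for every essential simple closed curve $\gamma\subset S\setminus\{*\}$. We call $\gamma$ \emph{tame} if $\Phi(T_\gamma^n)=1$. Otherwise $\Phi(T_\gamma^n)$ is parabolic. A connected subsurface of $S$ will be called elementary if the restriction of $\rho$ to its fundamental group is.

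\begin{lem}\label{l:tame}
A curve $\gamma$ is tame if the component of $S\setminus\gamma$ containing $*$ is non-elementary. Every non-separating curve is tame.
\end{lem}
\begin{proof}
Suppose that $\Phi(T_\gamma^n)$ is parabolic, with fixed point $\xi\in\partial X$. The subgroup $\pi_1(S\setminus\gamma,*)\subset\pi$ commutes with $T_\gamma$, so its image fixes $\xi$. This proves the first statement.

If $\gamma$ is non-separating, there is a simple loop $a\in\pi$ crossing it once. Pushing along $a$ takes $\gamma$ to a curve $\gamma'$ such that $\gamma$ and $\gamma'$ bound an annulus containing $*$. The twists $T_\gamma$ and $T_{\gamma'}=aT_\gamma a^{-1}$ commute, so that $\rho(a)\xi=\xi$. As $a$ and $\pi_1(S\setminus\gamma,*)$ generate $\pi$, this makes $\rho$ elementary.
\end{proof}

\subsection*{Pluriharmonic maps}

Let $u$ be a pluriharmonic map from a complex manifold to $X$, and write $\theta=\partial u$. We identify the complexified tangent spaces of $X$ with the summand $\p^\C$ of a Cartan decomposition. The following facts are standard~\cite{Sampson,CT}. The Levi-Civita connection makes $u^*TX\otimes\C$ a holomorphic Hermitian bundle, $\theta$ is a holomorphic one-form with values in it, and $[\theta(v),\theta(w)]=0$ for all $v,w$. The energy form $\alpha$, which is the semi-positive $(1,1)$-form whose integral over a complex curve is the energy of $u$ on that curve, is closed.

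\begin{lem}\label{l:sub}
Let $v$ be a holomorphic vector field and $h$ a holomorphic function, such that $\eta=\theta(v)/h$ is holomorphic. Let $F$ be a connected complex curve on which $\eta$ is not identically zero. Then $\log|\eta|$ is subharmonic on $F$. If $u|_F$ has rank two somewhere, then $|\eta|$ is not constant on $F$.
\end{lem}
\begin{proof}
Let $z$ be a coordinate on $F$, and $b=\theta(\partial_z)$. By continuity $[b,\eta]=0$ everywhere. The curvature of $X$ is given by the double bracket, so the curvature formula for a holomorphic section and the Jacobi identity give
\[
\partial_z\partial_{\bar z}\log|\eta|^2\ \geq\ |[\bar b,\eta]|^2/|\eta|^2 ,
\]
with the norm on the Lie algebra suitably scaled. If $|\eta|$ is constant, then $\eta$ commutes with the real and the imaginary part of $b$. In rank one, the centraliser in $\p^\C$ of a non-zero real vector is the line it spans. Thus $\eta=0$ wherever $u|_F$ has rank two, a contradiction.
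\end{proof}

Now suppose that $(q,y_1,\dots,y_k)$ are holomorphic coordinates, and that $u$ has the constant value $o$ on the curve $\{y=0\}$. Using normal coordinates at $o$, regard $u$ as a map to $T_oX$. The \emph{holomorphic Taylor series} of $u$ along the curve is the formal series
\[
\sum_I U_I(q)\,y^I,\qquad U_I(q)=\tfrac1{I!}\,\partial_y^Iu(q,0)\in T_oX\otimes\C .
\]
It transforms by substitution under holomorphic changes of coordinates, and by a unitary map under isometries of $X$.

\begin{lem}\label{l:jet}
The coefficients $U_I$ are holomorphic functions of $q$.
\end{lem}
\begin{proof}
The function $h=\partial_{\bar q}u$ vanishes on $\{y=0\}$. Pluriharmonicity gives equations $\partial_{y_j}h=A_jh$, where the smooth matrices $A_j$ are formed from $\partial_{y_j}u$ and the Christoffel symbols of $X$. By induction, all $\partial_y^Ih$ vanish on $\{y=0\}$.
\end{proof}

Orders of vanishing of $\theta(v)$ can be read off from this series. Indeed, taking the holomorphic Taylor series at a point, in all variables, is a ring homomorphism on smooth germs. It sends the matrix of a holomorphic frame of $u^*TX\otimes\C$ to an invertible matrix. So $\theta(v)$ is divisible by a monomial if and only if the $v$-derivative of the series is.

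\subsection*{Construction of the map}

The Teichm\"uller space $\T=\T(S,*)$ fibres holomorphically over $\T(S)$, and the fibres are the universal coverings of the Riemann surfaces parametrised by $\T(S)$. As $\rho$ is non-elementary, each fibre carries a $\rho$-equivariant harmonic map to $X$ by Corlette's theorem~\cite{Corlette}. This map is unique~\cite{Hartman}, has no Jacobi fields, and depends smoothly on the complex structure~\cite{EL}. Together these maps form a smooth $\Phi$-equivariant map
\[
u\colon\T\longrightarrow X .
\]

\begin{prop}\label{p:map}
The map $u$ is pluriharmonic. Its energy on a fibre, modulo $\pi$, is a constant $E>0$. On every holomorphic disc $u$ is weakly conformal, and $1$-Lipschitz for the hyperbolic metric.
\end{prop}
\begin{proof}
For $g\geq3$ the boundary of the Satake compactification of $\M_g$ has codimension at least two~\cite{HM}. The same holds for the normalisation of this projective variety in $\T(S)/\Gamma_0$. Linear sections give complete curves in $\T(S)/\Gamma_0$ through any point, in a dense set of directions. Over the normalisation of such a curve the universal family is a compact K\"ahler surface. By the theorems of Corlette~\cite{Corlette} and Sampson~\cite{Sampson} it carries an equivariant pluriharmonic map, which agrees with $u$ by uniqueness on the fibres. Hence $\nabla_{\bar v}\partial u(v)=0$ for a dense set of tangent vectors $v$, and $u$ is pluriharmonic.

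Since $\alpha$ is closed, the energy of the fibres is constant. The derivative of this energy on $\T(S)$ is given by the Hopf differential~\cite{SU}, which therefore vanishes. In other words, $a=\theta(v)$ is isotropic for vertical $v$.

Consider a point where $a\neq0$, and let $b$ be any value of $\theta$ there. If $b$ were not isotropic, then its semisimple part $b_s$ would not be either. In rank one, the centraliser in $\p^\C$ of a non-zero semisimple element is the line it spans~\cite{KR}. As $a$ commutes with $b_s$ and is isotropic, this is impossible. Such points are dense, so all values of $\theta$ are isotropic. Thus on any holomorphic disc $u$ is constant or a branched minimal immersion. The induced metric has curvature at most $-1$, and the Ahlfors--Schwarz lemma gives the Lipschitz bound.
\end{proof}

In particular, the integral of $\alpha$ over a complex curve is its area under $u$.

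\subsection*{Stable curves}

Consider a marked stable curve obtained from $(S,*)$ by pinching curves $\gamma_1,\dots,\gamma_k$. Its versal deformation space is a polydisc, with coordinates $t_1,\dots,t_k$ that smooth the nodes, and further coordinates that preserve them. The marking maps the universal covering of $\{t_1\cdots t_k\neq0\}$ holomorphically to $\T$, and the deck transformations correspond to the twists $T_{\gamma_i}$; see~\cite{ACG}. If all the $\gamma_i$ are tame, then $u$ is single-valued in the \emph{root coordinates} $s_i=t_i^{1/n}$.

\begin{lem}\label{l:extend}
In this situation $u$ extends to a smooth pluriharmonic map across $\{s_1\cdots s_k=0\}$.
\end{lem}
\begin{proof}
By Proposition~\ref{p:map}, $u$ is Lipschitz for the Poincar\'e metric of the punctured polydisc. Hence $du$ is locally square integrable for the Euclidean metric, and the distance from $u$ to a fixed point grows at most like $\sum_i\log\log|s_i|^{-1}$. This distance is plurisubharmonic, so it is locally bounded by the maximum principle. The divisor has capacity zero, and $u$ is thus a locally bounded weakly harmonic map of the whole polydisc to a Hadamard manifold. Such maps are smooth~\cite{HKW}.
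\end{proof}

The values of $\theta$ remain isotropic on the boundary, so the last statement of Proposition~\ref{p:map} holds there too. We refer to the extensions defined by different markings as \emph{branches} of $u$. Markings related by $\Gamma$ give branches that differ by an isometry. Up to isometry, there are therefore finitely many branches at any stable curve.

\section{Areas of pairs of pants}\label{s:area}

In this section we let the complex structure of $S$ degenerate. Pairs of pants are always pieces of pants decompositions. We allow two boundary circles to be the same curve of $S$, in which case the pair of pants fills a \emph{handle}, that is, a one-holed torus.

Pinch a multicurve in $S$, and let $Y$ be a non-elementary component of its complement. If $*$ lies in $Y$, all the pinched curves are tame by Lemma~\ref{l:tame}. Letting $*$ move in $Y$ we obtain an equivariant harmonic map $u_Y$ on the universal covering of the punctured Riemann surface $Y$.

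\begin{lem}\label{l:unique}
The map $u_Y$ depends only on $Y$ and its complex structure, and not on the rest of the stable curve.
\end{lem}
\begin{proof}
Two such maps are Lipschitz for the complete hyperbolic metric. Their distance is a subharmonic function on $Y$ with at most $\log\log$ growth at the punctures, and so it is constant. If it were positive, negative curvature would force both images into one geodesic~\cite{Hartman}, and $Y$ would be elementary.
\end{proof}

For a pair of pants $P$, let $e(P)$ be the area of $u_P$ over $P$ if $P$ is non-elementary, and put $e(P)=0$ otherwise. In the first case $e(P)>0$. The function $e$ is $\Gamma_0$-invariant.

\begin{prop}\label{p:sum}
For every pants decomposition of $S$ we have $\sum_Pe(P)=E$. If an elementary pair of pants is a component of a stable curve, then $u$ is constant on it, provided that the nodes are tame.
\end{prop}
\begin{proof}
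Let $P$ be elementary. Pushing $*$ along a simple loop is a product of two commuting Dehn twists, with opposite signs. So no boundary curve of $P$ has loxodromic image. If $\rho(\pi_1(P))$ preserves a geodesic, it follows that it fixes a point on that geodesic. If it fixes a point at infinity, it follows that it preserves the horospheres centred there. In all cases there is a $\rho(\pi_1(P))$-invariant function $f$ on $X$ which is either a Busemann function or of the form $\log\cosh d(\cdot,o)$.

Such an $f$ is $1$-Lipschitz, and the trace of its Hessian on any tangent two-plane is at least $1$. Give $S$ a hyperbolic metric and realise $P$ with geodesic boundary. Since $u$ is conformal, harmonic and $1$-Lipschitz,
\[
\int_P\alpha\ \leq\ \int_P\Delta(f\circ u)\ \leq\ \operatorname{length}(\partial P) .
\]
The right-hand side tends to zero as $\partial P$ is pinched, which proves the second statement.

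Now pinch all the curves of a pants decomposition. On the thick part of a non-elementary $P$ the maps converge to $u_P$ by Lemma~\ref{l:extend}. The thin parts contribute arbitrarily little, because $\alpha$ is bounded by the hyperbolic area form. Thus $\int_P\alpha$ tends to $e(P)$ for every $P$, while the sum of these integrals is always $E$.
\end{proof}

\section{The affine connection}\label{s:connection}

The following is the central step of the proof.

\begin{prop}\label{p:key}
Let $P\subset S$ be a pair of pants. If one of its boundary curves $c$ bounds a subsurface of genus $h\geq2$ on the side away from $P$, then $P$ is elementary.
\end{prop}
\begin{proof}
Suppose that $P$ is non-elementary, and place $*$ in $P$. Pinch the two boundary circles of $P$ other than $c$, and fix complex structures on the components, if any, that do not contain $*$. For the component containing $*$ take a fixed closed Riemann surface $C$ of genus $h$ with three moving points: the two branches $p_1,p_2$ of nodes, and $*$. In a local coordinate on $C$ write
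\[
p_1=q,\qquad p_2=q+t,\qquad *=q+tx\qquad(x\neq0,1).
\]
This family of stable curves extends to $t=0$. There $c$ is pinched, $t$ is the smoothing parameter, and $P$ is a sphere with coordinate $x$, attached to $C$ at $q$. All nodes are tame by Lemma~\ref{l:tame}. So $u$ is a smooth pluriharmonic function of $(q,s,x)$, where $s^n=t$. By Lemma~\ref{l:unique},
\[
u(q,0,x)=u_P(x)
\]
does not depend on $q$.

Choose $x_0\neq0,1$ with $\partial_xu_P(x_0)\neq0$. The map $u$ is constant on the curve $\{s=0,\ x=x_0\}$. Let $\sum U_{ij}(q)s^i(x-x_0)^j$ be its holomorphic Taylor series along this curve. The coefficient $U_{01}$ is a non-zero constant, so by Lemma~\ref{l:jet} the function
\[
A(q)=\frac{2}{x_0(x_0-1)}\cdot\frac{\langle U_{n0}(q),U_{01}\rangle}{|U_{01}|^2}
\]
is holomorphic. Here the Hermitian product is linear in the first variable.

Let us change the local coordinate on $C$ by a holomorphic map $f$. The new parameters, marked with a tilde, are $\tilde q=f(q)$ and
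\begin{align*}
\tilde t&=f(q+t)-f(q)=f'(q)\,t+O(t^2),\\
\tilde x&=\frac{f(q+tx)-f(q)}{f(q+t)-f(q)}=x+\frac{x(x-1)}{2}\,\frac{f''(q)}{f'(q)}\,t+O(t^2).
\end{align*}
In particular $\tilde s=f'(q)^{1/n}s\,(1+O(s^n))$, so the terms $\tilde s^i$ with $0<i<n$ do not contribute to the coefficient of $s^n$. Comparing the coefficients of $x-x_0$ and of $s^n$ gives
\[
U_{01}=\tilde U_{01},\qquad
U_{n0}=f'\cdot(\tilde U_{n0}\circ f)+\frac{x_0(x_0-1)}{2}\,\frac{f''}{f'}\,\tilde U_{01}.
\]
Therefore
\begin{equation}\label{eq:conn}
A=f'\cdot(\tilde A\circ f)+\frac{f''}{f'} .
\end{equation}

The germ $A$ can be continued along every path in $C$, because moving $q$ changes neither $P$ nor $u_P$. Composing $u$ with an isometry does not change $A$. So continuation produces only finitely many germs at each point, and their mean is single-valued and still satisfies~\eqref{eq:conn}. But~\eqref{eq:conn} is the transformation rule of a holomorphic connection on the tangent bundle of $C$. A line bundle with a holomorphic connection has degree zero~\cite{Atiyah}, whereas $2-2h<0$.
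\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $g\geq4$]
Cut $S$ into $g$ handles and a sphere with $g$ holes, and refine this to a pants decomposition. The complement of a handle has genus $g-1\geq2$. Every other pair of pants cuts off three subsurfaces whose genera add up to $g\geq4$, so one of them has genus at least two. By Proposition~\ref{p:key} all the pairs of pants are elementary. Then $E=0$ by Proposition~\ref{p:sum}, which is a contradiction.
\end{proof}

\section{Genus three}\label{s:three}

Throughout this section $g=3$. Proposition~\ref{p:key} still shows that $e$ vanishes on handles. We first prove that this forces the whole area into a single pair of pants, and then rule out such a concentration. We call a pair of pants \emph{non-separating} if it has three distinct boundary curves and connected complement.

\subsection*{Four-holed spheres}

Let $W\subset S$ be a four-holed sphere with distinct boundary curves $\partial_1,\dots,\partial_4$, and let $\Mod(W)\subset\Mod(S)$ be the group of classes supported in $W$. For $i\neq j$ choose a pair of pants $P\subset W$ with $\partial_i$ and $\partial_j$ in its boundary. Let $e_{ij}$ be the mean of $e(\varphi P)$, where $\varphi$ runs over the finite group $\Mod(W)/(\Mod(W)\cap\Gamma_0)$. This does not depend on the choice of $P$.

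\begin{lem}\label{l:four}
\begin{enumerate}
\item If $S\setminus W$ is connected, then the six numbers $e_{ij}$ are equal.
\item If $S\setminus W$ consists of a handle bounded by $\partial_4$ and a non-elementary pair of pants, then $e_{14}\leq e_{12}$.
\end{enumerate}
\end{lem}
\begin{proof}
Pinch $\partial W$, fix the complex structure on the complement, and let $W$ and $*\in W$ vary. The parameter space is $\Mb_{0,5}$. Its boundary consists of the curves $D_{ij}$ on which the points $i,j\in\{1,2,3,4,*\}$ collide. By Lemma~\ref{l:tame} all nodes that occur are tame, except possibly along $D_{4*}$ in case~(2).

Away from this exception, the mean $\bar\alpha$ of the branches of $\alpha$ is a closed semi-positive form on $\Mb_{0,5}$, smooth in root coordinates. For $\{i,j,k,l\}=\{1,2,3,4\}$, the curve $D_{kl}$ parametrises the positions of $*$ in a pair of pants bounded by $\partial_i$ and $\partial_j$. Hence $\int_{D_{kl}}\bar\alpha=e_{ij}$. Put $d_j=\int_{D_{j*}}\bar\alpha$.

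On $D_{j*}$ the point $*$ has run into the node $\partial_j$. If the component of $S\setminus W$ on the other side of this node is non-elementary, then Lemma~\ref{l:unique} and continuity show that $u$ is constant along $D_{j*}$, so that $d_j=0$. If $S\setminus W$ is connected and elementary, we take it to be pinched into two pairs of pants; the new node is non-separating, hence tame. By Proposition~\ref{p:sum}, $u$ is constant on both of them. The values of $u$ at the four nodes then agree up to $\rho(\pi)$. In either event $d_1=\dots=d_4$ in case~(1), while $d_2=0$ in case~(2).

Forgetting the point $i$ defines a fibration $\Mb_{0,5}\longrightarrow\Mb_{0,4}$, in which $D_{kl}+D_{j*}$ and $D_{jl}+D_{k*}$ are fibres. In case~(1), Stokes' theorem gives $e_{ij}+d_j=e_{ik}+d_k$, and the claim follows.

In case~(2) take $i=1$. The form $\bar\alpha$ is defined on all fibres other than $D_{23}+D_{4*}$, and has the same integral on all of them. Evaluating on $D_{34}+D_{2*}$, we find that this integral is $e_{12}$. Letting a fibre tend to $D_{23}+D_{4*}$ and using $\bar\alpha\geq0$, we obtain $e_{12}\geq\int_{D_{23}}\bar\alpha=e_{14}$.
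\end{proof}

\begin{prop}\label{p:all}
If $P$ is a non-separating pair of pants, then $e(P)=0$ or $e(P)=E$.
\end{prop}
\begin{proof}
Suppose that $e(P)>0$. The complement $Z$ of $P$ is a torus with three boundary curves $\beta_1,\beta_2,\beta_3$. For $\{i,j,k\}=\{1,2,3\}$ we consider the means of $e$ over the following $\Mod(Z)$-orbits of pairs of pants in $Z$:
\begin{itemize}
\item $A_i$, for those bounded by $\beta_j$, $\beta_k$ and a third curve;
\item $B_i$, for those bounded by $\beta_i$, the boundary of a handle, and a curve cutting off $\beta_j$ and $\beta_k$;
\item $N_i$, for those bounded by $\beta_i$ and two curves that do not separate $Z$.
\end{itemize}
Since $e$ vanishes on handles, Proposition~\ref{p:sum} gives
\[
E-e(P)=A_1+B_1=N_1+N_2+N_3 .
\]
Removing from $Z$ a pair of pants of the third kind, adjacent to $\beta_i$, leaves a four-holed sphere with connected complement in $S$. Lemma~\ref{l:four}(1), averaged over $\Mod(Z)$, shows that $A_i=N_j=N_k$. So all the $A_i$ and $N_i$ have one common value $N$. Removing a handle from $Z$ leaves a four-holed sphere as in Lemma~\ref{l:four}(2), and we get $B_1\leq A_3=N$. Thus $3N=A_1+B_1\leq2N$. It follows that $N=0$ and $e(P)=E$.
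\end{proof}

\subsection*{Orders of vanishing}

Let $P$ be non-separating and non-elementary, and let $\gamma$ be one of its boundary curves. Choose a coordinate $z$ at the corresponding puncture and put $z=\zeta^n$. By Lemmas~\ref{l:tame} and~\ref{l:extend} the map $u_P$ is smooth in $\zeta$. We denote by $m(P,\gamma)\geq1$ the order of vanishing of $\partial u_P(\zeta\partial_\zeta)$ at $\zeta=0$.

Let $W$ be a four-holed sphere with connected complement, cut by $\gamma$ into $P$ and $P'$. We now view $\Mb_{0,5}$ as the universal curve over the moduli space $\Mb_{0,4}$ of $W$. Near the fibre $P\cup P'$ this family is given by $zw=t$, where $P=\{w=0\}$ and $P'=\{z=0\}$, and the four sections are $z=1,\infty$ and $w=1,\infty$. The root coordinates at the node are $\zeta=z^{1/n}$ and $\omega=w^{1/n}$, and we put $\tau=\zeta\omega$.

\begin{lem}\label{l:order}
If $P$ is non-elementary and $P'$ is elementary, then the holomorphic Taylor series of $u$ along $P'$ is divisible by $\tau^{m(P,\gamma)}$ away from the node.
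\end{lem}
\begin{proof}
The map $u$ is constant on $P'$. Write its holomorphic Taylor series at fixed $w$ as $\sum_{i\geq1}f_i\tau^i$. By Lemma~\ref{l:jet} the $f_i$ are holomorphic on $P'$ minus the node, including the points $w=1,\infty$ in their root coordinates. They have unitary monodromy. If $\sum U_{ij}\zeta^i\omega^j$ is the series at the node, then $f_i=\sum_jU_{ij}\omega^{j-i}$ near the node. Moreover $m(P,\gamma)$ is the least $i$ with $U_{i0}\neq0$.

Let $k$ be least with $f_k\neq0$. The function $|f_k|$ is subharmonic, so by the maximum principle it cannot tend to zero at the node. Hence $U_{kj}\neq0$ for some $j\leq k$. If $j=0$, then $k\geq m(P,\gamma)$, as claimed.

Suppose that $1\leq j\leq k$. The vector field $v=\omega\partial_\omega$ equals $\tau\partial_\tau$ at fixed $z$, so it extends holomorphically to a neighbourhood of the whole compact curve $P$. At the node $\theta(v)$ has the series $\sum_{i,r}rU_{ir}\zeta^i\omega^r$. It is therefore divisible by $\zeta^k$, and its order of vanishing $l$ along $P$ is at most $j\leq k$. It follows that $\eta=\theta(v)/\tau^l$ is holomorphic near $P$, including at the node, and is not identically zero on $P$. The monodromy along $P$ comes from $\pi$ and acts by isometries, so $|\eta|$ is single-valued on $P$. By Lemma~\ref{l:sub}, $\log|\eta|$ is a non-constant subharmonic function on a compact curve. This is absurd.
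\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $g=3$]
A pants decomposition whose dual graph is the complete graph on four vertices consists of non-separating pairs of pants. By Proposition~\ref{p:sum} one of them is non-elementary. Among all non-separating non-elementary pairs of pants and all their boundary curves, choose $P$ and $\partial_1$ so that $m=m(P,\partial_1)$ is minimal.

Complete $P$ to a decomposition of the type just described, and let $W$ be the union of $P$ and its neighbour across a curve other than $\partial_1$. Then $W$ has connected complement, and $\partial_1$ is one of its boundary curves. All pairs of pants in $W$ are non-separating. By Propositions~\ref{p:sum} and~\ref{p:all}, every essential non-peripheral curve cuts $W$ into one pair of pants of area $E$ and one of area zero. Lemma~\ref{l:four}(1) now gives $e_{1j}=E/2$ for $j=2,3,4$.

Let $B\longrightarrow\Mb_{0,4}$ be the connected branched Galois covering defined by $\Mod(W)\cap\Gamma_0$, and let $d$ be its degree. Call a point of $B$ over the boundary \emph{small} if $\partial_1$ lies on the pair of pants of area zero in the corresponding fibre. Since $e_{1j}=E/2$, half of the points over each of the three boundary points are small. So the ramification indices $r_b$ satisfy
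\begin{equation}\label{eq:small}
\sum_{b\text{ small}}r_b=\tfrac32\,d .
\end{equation}

Consider $u$ near the section $D_{1*}$, continued over $B$. Let $x$ be a fibre coordinate vanishing on the section, and put $x=y^n$. Let $\mu\geq1$ be the order of vanishing of $\theta(y\partial_y)$ along the section, and let $\eta$ be the restriction of $\theta(y\partial_y)/y^\mu$ to the section. The curve $P$ meets the section transversally, so that $\mu\leq m$.

If $x$ is multiplied by a unit $h$, then $|\eta|$ is multiplied by $|h|^{-\mu/n}$. Thus
\[
\|\partial_x\|=|\eta|^{n/\mu}
\]
defines a singular metric on the line bundle over $B$ formed by the tangent lines at the first marked point. This bundle has degree $-d$. By Lemma~\ref{l:sub} the local weights $\log\|\partial_x\|$ are subharmonic. Their Riesz measure has total mass $d$, so the sum of their Lelong numbers is at most $d$.

At a small point $b$, Lemma~\ref{l:order} and the minimality of $m$ show that $\eta$ is divisible by $\tau^m$. Hence $\|\partial_x\|=O(|t|^{m/\mu})$, and the Lelong number at $b$ is at least $r_b\,m/\mu\geq r_b$. By~\eqref{eq:small} these numbers add up to at least $\frac32d$. This contradiction completes the proof.
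\end{proof}

\section{Representations in lattices}\label{s:lattices}

To deduce Corollary~\ref{c:lattice} we have to pass from a condition on simple closed curves to the finiteness of the orbit. For totally elliptic representations in hyperbolic groups this is done in~\cite{AL}, and we follow the same idea. We use the following result of Breuillard and Fujiwara~\cite[Theorem~1.4]{BF}. There is a constant $R$, depending only on $X$, such that if $x_1,\dots,x_k$ are isometries and none of the $x_i$ and $x_ix_j$ is loxodromic, then some point of $X$ is moved by at most $R$ by every $x_i$.

\begin{proof}[Proof of Corollary~\ref{c:lattice}]
Let $\Lambda$ be the lattice. Suppose that $\rho$ is non-elementary and sends no simple closed curve to a loxodromic element. Represent $S$ as a $4g$-gon with opposite sides identified. The loops through the centre that join opposite sides are generators $a_1,\dots,a_{2g}$ of $\pi_1(S)$, any two of which cross once. So all the $a_i$, and all the $a_ia_j$ with $i\neq j$, are simple. For each automorphism $\varphi$ of $\pi_1(S)$ there is therefore a point $p_\varphi\in X$ moved by at most $R$ by every $\rho(\varphi(a_i))$.

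Choose a $\Lambda$-invariant family of disjoint horoballs, possibly empty, with cocompact complement. If $p_\varphi$ lay at depth greater than $R$ in one of them, all of $\rho(\pi_1(S))$ would preserve that horoball, and $\rho$ would be elementary. So, after conjugating in $\Lambda$, the points $p_\varphi$ lie in a fixed compact set. As $\Lambda$ is discrete, this leaves finitely many possibilities for $\rho\circ\varphi$. Thus $\rho$ is Mod-finite, contrary to Theorem~\ref{t:main}. This proves~(1).

By~(1) and Theorem~\ref{t:main}, a totally elliptic or Mod-finite representation in $\Lambda$ is elementary. Discrete elementary subgroups of $\Isom(X)$ are virtually nilpotent, which gives~(2).
\end{proof}

\section{Outlook}\label{s:outlook}

\subsection*{The hypotheses}

The example in~\cite[Theorem~1.13]{AL} shows that both Theorem~\ref{t:main} and Corollary~\ref{c:lattice} fail in genus two. The conclusion of the theorem cannot be improved to finiteness of the image. The representations of Koberda and Santharoubane~\cite{KS} can be chosen to take values in compact Lie groups, and every such group embeds in a point stabiliser of a real hyperbolic space.

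\subsection*{What remains open}

Our argument needs a finite orbit in order to average the affine connections in Proposition~\ref{p:key}. For this reason it does not cover totally elliptic representations outside lattices, unless they are Mod-finite. It also says nothing about the first question of Andr\'e and Le Fils, which allows an arbitrary hyperbolic group as the target. Corollary~\ref{c:lattice} does show that the image of a non-elementary example for that question cannot be embedded in a rank one lattice.

\end{document}
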